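\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\numberwithin{equation}{section}

\title{Metastability for the contact process: extinction without nucleation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the supercritical contact process on the torus of side $N$ in dimension $d\geq 2$, and we describe how its metastable state ends. We prove that the population collapses almost simultaneously throughout the torus. The density falls from its equilibrium value to nearly zero within time $N^{\alpha}$, where $\alpha<1/2$ is a universal constant, and the whole transition, up to the death of the last particle, lasts at most $N^{\beta}$ with $\beta<1$. Thus the process dies in much less time than an infection needs to cross the system. Both results hold for every supercritical rate. The proof rests on a convexity property of the Harris construction.
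\end{abstract}

\section{Introduction}

This work concerns the last moments of a metastable population. We ask in which way the supercritical contact process on a large torus passes from its apparent equilibrium to extinction.

The pathwise approach to metastability \cite{CGOV,OV} asks three questions about a system trapped near a false equilibrium: how long it stays there, what it looks like in the meantime, and along which trajectories it leaves. For the low-temperature Ising model in a weak field, the answer to the third question is nucleation. A critical droplet appears and then grows until it takes over \cite{SS}.

For the contact process \cite{Harris}, the first two questions have been much studied. On an interval, the exponential law of the lifetime and the thermalization property are due to \cite{CGOV,Sch}, and the growth rate of the lifetime was found in \cite{DS}. For boxes of $\mathbb{Z}^d$, the corresponding results are in \cite{M93,Simonis,M99}. General and random graphs are treated in \cite{MMVY,SV17,SV21}, and a sharp prefactor for star graphs is obtained in \cite{Jo}. Pent\'on Machado \cite{PM} proved the exponential law and found the growth rate for a one-dimensional process with two types of particles and priorities, which goes through two successive metastable states. Our starting point is the question that her theorems, like the earlier ones, leave aside: they say when a population disappears, but not how.

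In dimension one, the planar duality of \cite{DS} represents extinction by a dual path that crosses the interval. For $d\geq2$ we know of no rigorous description of the transition. That the lifetime is exponential in the volume does not settle the matter. An empty region that appears at one place and sweeps through the torus at constant speed has a cost of order $N^d$, and so does a simultaneous death. A non-rigorous analysis of models with large local populations \cite{MS} predicts spatially uniform extinction when there is no Allee effect.

We prove that the collapse is nearly simultaneous, in every dimension $d\geq2$ and in the whole supercritical phase. The density is lost within time $N^\alpha$, with $\alpha<1/2$, and the complete transition takes at most $N^\beta$, with $\beta<1$. In particular, there is no droplet that grows at bounded speed. Regions too far apart to exchange an infection during the transition nevertheless die together. We do not claim that our exponents are optimal; see Remark \ref{rem:open}.

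To prove this, we attach to each small box the time at which it dies. These times form a random surface over the torus, which may have overhangs and has no explicit local weight. We show that its large-scale limits have log-supermodular and log-concave laws. For such laws, the variance of height differences obeys the triangle inequality, as an effective resistance does. This gives the exponent $1/2$. When $d\geq2$ there is a second route between any two points, and this gives a strict improvement.

Several ingredients are borrowed. Lemma \ref{lem:four} is a variant of the inequalities of van den Berg, H\"aggstr\"om and Kahn \cite{BK,BHK}, and is proved by their method. That submodularity and invariance under common shifts imply convexity is the principle of L-convexity \cite{Murota}; the same two properties underlie Sheffield's theory of random surfaces \cite{Sheffield}. Lemma \ref{lem:six} uses a quantitative form of a transitivity property of totally positive laws \cite{Fallat}. The reflection in Proposition \ref{prop:once} is in the spirit of \cite{Kesten}, and the regeneration step follows \cite{M93,PM}.

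Section \ref{sec:settings} contains the notation and the main results. In Section \ref{sec:local}, we show that most small boxes die only once. Section \ref{sec:convex} is devoted to the convexity tools. In Section \ref{sec:sync}, we compare the death times of distant boxes. The theorems are proved in Section \ref{sec:proof}.

\section{Settings}\label{sec:settings}

Let $d\geq2$, let $V=(\mathbb{Z}/N\mathbb{Z})^d$ with nearest-neighbor edges, and put $n=N^d$. We write $|x|$ for the maximum norm and $B(x,r)$ for its closed balls.

The \emph{Harris construction} consists of independent Poisson processes on $\mathbb{R}$: recovery marks of rate $1$ at each site, and arrows of rate $\lambda$ for each ordered pair of neighbors. A \emph{path} moves forward along the time lines, avoids recovery marks, and may jump along arrows. For $S,T\subset V\times\mathbb{R}$, we write $S\to T$ if some path starts in $S$ and ends in $T$. This includes the case $S\cap T\neq\emptyset$. The contact process started from $A$ is
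$$
\xi^A_s=\{x: A\times\{0\}\to(x,s)\}.
$$
We abbreviate $\xi_s=\xi^V_s$ and set
$$
\tau=\inf\{s:\xi_s=\emptyset\},\qquad \tau(u)=\sup\{s\geq0:|\xi_s|\geq un\}\quad(0<u<1).
$$
So $\tau(u)$ is the last time at which the density is at least $u$. The process \emph{inside} $\Lambda\subset V$ uses only paths that stay in $\Lambda$. Its extinction time from full occupancy is $\tau_\Lambda$.

We write $\eta^A_s$ for the process on $\mathbb{Z}^d$. We always assume $\lambda>\lambda_c(d)$, so the survival probability $\theta$ of $\eta^0$ is positive. It equals the density of the upper invariant measure, which is the metastable density.

We use self-duality and Harris' positive correlation inequality freely; see \cite{Liggett}. The letters $c,C$ denote positive constants that do not depend on $N$ and may change from line to line, and $N$ is always large. Requiring a recovery and no outgoing arrow at each site of $A$ gives
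\begin{equation}\label{eq:kill}
\pr(\xi^A_1=\emptyset)\geq e^{-C_0|A|},\qquad C_0=2d\lambda+1.
\end{equation}
The same holds inside any $\Lambda$, and it follows that $\ex\tau\leq e^{C_0n}$. If $\Lambda$ is a large cube, and hence also if $\Lambda=V$, then
\begin{equation}\label{eq:long}
\pr(\tau_\Lambda\leq s)\leq \frac{s}{\ex\tau_\Lambda},\qquad \ex\tau_\Lambda\geq e^{c|\Lambda|},
\end{equation}
by \cite[Lemma 4.5]{MMVY} and \cite{M99}. Finally, we need the standard supercritical estimates \cite{DG,BG,D91,GM12,GM14}. There is $K_0$ such that, for $s\geq1$ and $|y|\leq s/K_0$,
\begin{align}
\pr\big(\eta^0\text{ leaves }B(0,K_0s)\text{ before time }s\big)&\leq Ce^{-cs},\label{eq:speed}\\
\pr\big(\eta^0_s\neq\emptyset,\ \eta^0\text{ dies out}\big)&\leq Ce^{-cs},\label{eq:late}\\
\pr\big(\eta^0\text{ survives},\ y\in\eta^{\mathbb{Z}^d}_s\setminus\eta^0_s\big)&\leq Ce^{-c\sqrt s}.\label{eq:couple}
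\end{align}
The first bound holds even if recovery marks are ignored.

We can now state the main results.

\begin{theorem}\label{thm:density}
There is a universal constant $\alpha<1/2$ such that, for all $d\geq2$, $\lambda>\lambda_c(d)$ and $0<\epsilon<\theta/2$,
$$
\lim_{N\to\infty}\pr\big(\tau(\epsilon)-\tau(\theta-\epsilon)\leq N^{\alpha}\big)=1.
$$
\end{theorem}

\begin{theorem}\label{thm:total}
For every $d\geq2$ there is $\beta=\beta(d)<1$ such that, for all $\lambda>\lambda_c(d)$ and $0<\epsilon<\theta/2$,
$$
\lim_{N\to\infty}\pr\big(\tau-\tau(\theta-\epsilon)\leq N^{\beta}\big)=1.
$$
\end{theorem}

From now on $\epsilon$ is fixed. Most of the work is done under the conditioning that the process dies in polynomial time. We put
$$
t=N^{d+3},\qquad \cE=\{\tau\leq t\},\qquad \mu=\pr(\,\cdot\mid\cE),
$$
and write $\ex_\mu$ for the expectation under $\mu$. This measure is invariant under the symmetries of the torus. By \eqref{eq:kill} and \eqref{eq:long},
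\begin{equation}\label{eq:E}
e^{-C_0n}\leq\pr(\cE)\leq t/\ex\tau\leq e^{-cn}.
\end{equation}

\section{Local extinctions in finite volume}\label{sec:local}

The goal of this section is to give a typical small box a well-defined death time under $\mu$. We begin with a local event on which infections behave as expected. The integers $K$ and $K'$ in its definition are chosen in Lemma \ref{lem:bad}.

\begin{definition}\label{def:good}
Let $\rho\in\mathbb{N}$, $x\in V$ and $s\in\mathbb{R}$. Put $I=[s-\rho,s]$ and $I'=[s+K\rho,s+(K+1)\rho]$. The point $(x,s)$ is \emph{$\rho$-good} if the following hold.
\begin{itemize}
\item[(a)] Every path with times in $[s-\rho,s+(K+1)\rho]$ that visits $B(x,3\rho)$ stays in $B(x,K'\rho)$.
\item[(b)] If a path $\gamma$ defined on $I$ and a path $\gamma'$ defined on $I'$ both visit $B(x,3\rho)$, then the first point of $\gamma$ is connected to the last point of $\gamma'$ inside $B(x,K'\rho)$.
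\item[(c)] At least $(\theta-\epsilon/2)|B(x,\rho)|$ sites of $B(x,\rho)$ are final sites of paths defined on $I'$.
\end{itemize}
Otherwise it is \emph{$\rho$-bad}.
\end{definition}

\begin{lemma}\label{lem:bad}
There are $K,K',C_1$ with the following property. Fix $\delta'>0$ and let $N^{\delta'}\leq\rho\leq\sqrt N$. Then each point is $\rho$-bad with probability at most $Ce^{-c\sqrt\rho}$. Moreover, if $\mathcal{P}$ is a set of at most $2nt$ points whose times lie in a translate of $\mathbb{Z}$, then for all $M\geq1$
\begin{equation}\label{eq:count}
\pr\big(\mathcal{P}\text{ contains at least }C_1\rho^{d+1}M\text{ points that are $\rho$-bad}\big)\leq e^{-M}.
\end{equation}
\end{lemma}

\begin{proof}
Because of (a), goodness is determined by the marks in $B(x,K'\rho+1)\times[s-\rho,s+(K+1)\rho]$. So we may estimate its probability on $\mathbb{Z}^d$. Each assertion below fails with probability at most $Ce^{-c\sqrt\rho}$.

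By \eqref{eq:speed} and duality, there is $K_1$ such that all paths on $I$ or $I'$ that visit $B(x,3\rho)$ stay in $B(x,K_1\rho)$. By \eqref{eq:late} and duality, the first point of such a path on $I$ starts an infinite path, and the last point of such a path on $I'$ is reached from $\mathbb{Z}^d\times\{s-\rho\}$. If $K\geq2K_0K_1$, then \eqref{eq:couple} connects every first point to every last point. For $K'$ large, no path in the whole time range visits $B(x,K_1\rho)$ and leaves $B(x,K'\rho)$. This gives (a) and (b).

For (c), replace the event that the dual process from $y$ survives for time $\rho$ by the event that it survives for time $\sqrt\rho$ inside $B(y,K_0\sqrt\rho)$. The two events differ with probability at most $Ce^{-c\sqrt\rho}$, and the second has probability at least $\theta-o(1)$. Split $B(x,\rho)$ into $O(\rho^{d/2})$ classes of at least $c\rho^{d/2}$ sites, within each of which the new events are independent. Hoeffding's inequality then gives (c).

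Finally, among $C_1\rho^{d+1}M$ points of $\mathcal{P}$ one can select $\lceil M\rceil$ whose goodness depends on disjoint regions. So the probability in \eqref{eq:count} is at most $(2nt\,Ce^{-c\sqrt\rho})^{\lceil M\rceil}\leq e^{-M}$.
\end{proof}

Fix $\delta\in(0,1/2)$, to be chosen in Section \ref{sec:proof}, and put
$$
R=\lfloor N^\delta\rfloor,\qquad \Lambda_x=B(x,R),\qquad v=|\Lambda_x|.
$$
Run the process inside $\Lambda_x$ from full occupancy at time $0$, and restart it from full occupancy each time it dies. Let $\sigma_x^{1}<\sigma_x^{2}<\cdots$ be the successive extinction times, and let $k_x$ be the number of them in $[0,t]$. We write $\sigma_x=\sigma_x^1$. On $\cE$ we have $k_x\geq1$.

\begin{proposition}\label{prop:once}
We have $\ex_\mu(k_x-1)\leq CR^{-1/11}$.
\end{proposition}

\begin{proof}
The idea is that one extinction per box already accounts for almost the whole cost of $\cE$. Write $\Lambda=\Lambda_0$ and $Z(u)=\pr(\tau_\Lambda\leq u)$.

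\emph{Step 1: a fast extinction of $\Lambda$ is almost as likely as a slow one.} We claim that
\begin{equation}\label{eq:fold}
Z(u)\leq\exp(CvR^{-1/10})\,Z(2u/3)\qquad\text{for }\sqrt R\leq u\leq t.
\end{equation}
Let $\rho=\lfloor R^{1/(10d)}\rfloor$. Choose disjoint \emph{cells} $B(x,\rho)$, with $B(x,K'\rho+1)\subset\Lambda$, that cover all but $C\rho v/R$ sites of $\Lambda$. There are at most $vR^{-1/10}$ of them. Apply \eqref{eq:count}, with $M=(C_0+1)v$, to the points $(x,s)$ where $x$ is the center of a cell and $s\in[u/3,u/2]$ is an integer. By \eqref{eq:kill}, the exceptional probability is at most $Z(u)/2$.

Outside the exceptional event, there is an $s$ for which the cells with bad centers cover at most $C\rho^{2d+1}v/u$ sites. Let $X$ consist of these sites and the uncovered ones. Then $|X|\leq vR^{-1/5}$.

Suppose also that $\tau_\Lambda\leq u$. By (b), a cell with a good center cannot both be reached at time $s$ from time $0$ and be connected from time $s+K\rho$ to time $u$, inside $\Lambda$. Hence $\Lambda\setminus X$ is the disjoint union of two unions of cells $U$ and $U'$ such that, inside $\Lambda$,
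$$
\Lambda\times\{0\}\not\to U\times\{s\}\qquad\text{and}\qquad U'\times\{s+K\rho\}\not\to\Lambda\times\{u\}.
$$
For fixed $s,U,U'$, these two events are independent. Let $p(A)$ be the probability that the process inside $\Lambda$ started from $A$ dies by time $2u/3$. By duality, the two events have probabilities at most $p(U)$ and $p(U')$. Harris' inequality and \eqref{eq:kill} give
$$
p(U)p(U')\leq Z(2u/3)/p(X)\leq e^{C_0|X|}Z(2u/3).
$$
There are at most $t\,3^{vR^{-1/10}}$ choices of $(s,U,U')$, so \eqref{eq:fold} follows. Applying it $O(\log N)$ times, we obtain
\begin{equation}\label{eq:fast}
q:=Z(t)\leq\exp(vR^{-1/11})\,Z(\sqrt R).
\end{equation}

\emph{Step 2: the cost of $\cE$.} Place $J=\lfloor N/(2R+1)\rfloor^d$ disjoint translates of $\Lambda$ in $V$. At most $Cn/R$ sites and edges lie in none of them. The event $\cE$ occurs if, during $[0,\sqrt R]$, the process inside each translate dies, the remaining edges carry no arrow, and each remaining site has a recovery mark. By \eqref{eq:fast},
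$$
\pr(\cE)\geq Z(\sqrt R)^Je^{-Cn/\sqrt R}\geq q^J\exp(-2nR^{-1/11}).
$$

\emph{Step 3: counting extinctions.} Under $\pr$, the variables $k_x$ of the $J$ translates are independent, and $\pr(k_x\geq k)\leq q^k$. Also $q\leq e^{-cv}$ by \eqref{eq:long}. Hence $\ex[q^{-(k_x-1)/2};k_x\geq1]\leq2q$, and
$$
\ex_\mu\prod_xq^{-(k_x-1)/2}\leq\frac{(2q)^J}{\pr(\cE)}\leq2^J\exp(2nR^{-1/11}).
$$
By Jensen's inequality and symmetry, $cvJ\,\ex_\mu(k_x-1)\leq J\log2+2nR^{-1/11}$. Since $vJ\geq n/2$, the proposition follows.
\end{proof}

Let $\cB_x$ be the set of $s\in[0,t]$ such that either $s$ is within distance $(K+2)R$ of $\{0,\sigma_x,t\}$, or one of the points
$$
(x,s),\qquad(x,s-KR),\qquad(x,s-(K+1)R)
$$
is $R$-bad. We denote its Lebesgue measure by $|\cB_x|$.

\begin{definition}
Let $\ell=R^{d+2}$. On $\cE$, a site $x$ is \emph{regular} if $k_x=1$ and $|\cB_x|\leq\ell$.
\end{definition}

\begin{lemma}\label{lem:regular}
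We have
\begin{equation}\label{eq:irregular}
\mu(x\text{ is not regular})\leq\ex_\mu[k_x;\,x\text{ is not regular}]\leq R^{-1/12}.
\end{equation}
Suppose that $\cE$ occurs, that $x$ is regular and that $s\in[0,t]\setminus\cB_x$.
\begin{itemize}
\item[(i)] If $s>\sigma_x$, then $\xi_s\cap B(x,3R)=\emptyset$.
\item[(ii)] If $s<\sigma_x$, then $|\xi_s\cap\Lambda_x|\geq(\theta-\epsilon/2)v$.
\item[(iii)] If $s<\sigma_x$, then a path starting in $\Lambda_x\times\{s\}$ stays in $B(x,K'R)$ during $[s,s+R]$. If it lasts until time $s+R$, its position at that time belongs to $\xi_{s+R}$.
\end{itemize}
Finally, if $x$ and $y$ are regular and $|x-y|\leq2R$, then $|\sigma_x-\sigma_y|\leq\ell$.
\end{lemma}

\begin{proof}
Fix $u\in[0,1)$. By \eqref{eq:count} and \eqref{eq:E}, the $\mu$-expected number of $R$-bad points in $V\times((u+\mathbb{Z})\cap[0,t])$ is at most $CR^{d+1}n$. Integrating over $u$ and using symmetry gives $\ex_\mu|\cB_x|\leq CR^{d+1}$. Now \eqref{eq:irregular} follows from Proposition \ref{prop:once}, Markov's inequality and
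$$
k_x\mathbf{1}\{x\text{ is not regular}\}\leq2(k_x-1)+\mathbf{1}\{|\cB_x|>\ell\}.
$$

Since $k_x=1$, the box $\Lambda_x$ contains a path from time $0$ to any time before $\sigma_x$, and a path from any time after $\sigma_x$ to time $t$. If (i) failed, property (b) at $(x,s)$ would join an infection path to the second of these paths, contradicting $\cE$. For (ii), use the first path and properties (b), (c) at $(x,s-(K+1)R)$. For (iii), use the first path and properties (a), (b) at $(x,s-KR)$.

For the last assertion, suppose that $\sigma_x<\sigma_y$. For $s<\sigma_y$, the set $\xi_s$ meets $\Lambda_y\subset B(x,3R)$. So (i) gives $(\sigma_x,\sigma_y)\subset\cB_x$.
\end{proof}

\section{Convexity}\label{sec:convex}

This section contains an inequality for directed percolation and an inequality for random heights. They will be combined in Section \ref{Section5ref}.

\begin{lemma}\label{lem:four}
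Let the bonds of a finite directed graph be open independently, with arbitrary probabilities. Let $Q(S,T)$ be the probability that no open path leads from $S$ to $T$. Then, for all vertex sets $S,S',T,T'$,
\begin{equation}\label{eq:four}
Q(S,T)\,Q(S',T')\leq Q(S\cup S',T\cap T')\,Q(S\cap S',T\cup T').
\end{equation}
\end{lemma}

\begin{proof}
We use induction on the number of vertices. If $S\cap S'$ and $T\cap T'$ are both empty, the right side equals $1$. Reversing all bonds exchanges the roles of the two pairs, so we may assume that there is $x\in S\cap S'$. If $x\in T\cup T'$, the left side is $0$.

Otherwise, let $O$ be the set of heads of the open bonds leaving $x$. It has a product law. Let $\bar Q$ refer to the graph without $x$, and let $\bar S,\bar S'$ be $S,S'$ with $x$ removed. Then $Q(S,T)=\ex\,\bar Q(\bar S\cup O,T)$, and similarly for the other three terms. The induction hypothesis and the monotonicity of $\bar Q$ give, for all sets $O,O'$,
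\begin{multline*}
\bar Q(\bar S\cup O,T)\,\bar Q(\bar S'\cup O',T')\\
\leq\bar Q\big(\bar S\cup\bar S'\cup(O\cup O'),T\cap T'\big)\,\bar Q\big((\bar S\cap\bar S')\cup(O\cap O'),T\cup T'\big).
\end{multline*}
The four functions theorem \cite{AD}, applied with the law of $O$, yields \eqref{eq:four}.
\end{proof}

To apply this to the Harris construction, cut a bounded time interval into steps of length $\Delta$. Open the bond from $(x,s)$ to $(x,s+\Delta)$ if $x$ has no recovery mark in that step. Open the bond from $(x,s)$ to $(y,s+\Delta)$ if there is an arrow from $x$ to $y$ in that step. These bonds are independent. As $\Delta\to0$ along dyadic values, connection events between fixed dyadic times converge almost surely to those of the Harris construction.

\begin{corollary}\label{cor:sets}
There is $c_1\in(0,1)$ such that $\pr(\xi^A_t=\emptyset)\leq e^{-c_1|A|}$ for all $A\subset V$.
\end{corollary}

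\begin{proof}
By \eqref{eq:four} with $T=T'=V\times\{t\}$, the function $\Phi(A)=-\log\pr(\xi^A_t=\emptyset)$ is submodular. Order $V$ and put $m_x=\Phi(\{y\leq x\})-\Phi(\{y<x\})$. Then $\sum_xm_x=\Phi(V)$ and $\Phi(A)\geq\sum_{x\in A}m_x$. Averaging over the translates of $A$ gives $\Phi(A)\geq|A|\Phi(V)/n$. Now use \eqref{eq:E}.
\end{proof}

\begin{definition}
A continuous function $\phi:\mathbb{R}^m\to(0,\infty)$ is \emph{L-concave} if it is unchanged when the same constant is added to all coordinates, and if it is \emph{log-supermodular}, that is,
$$
\phi(a)\phi(a')\leq\phi(a\vee a')\phi(a\wedge a').
$$
A random vector $(h_1,\dots,h_m)$ is \emph{L-concave} if $(h_i-h_m)_{i<m}$ has density $u\mapsto\phi(u,0)$ for such a function $\phi$.
\end{definition}

The choice of the reference index $m$ is immaterial. Every L-concave function is log-concave. Indeed, after mollification, the Hessian of $-\log\phi$ has nonpositive entries off the diagonal and zero row sums, so it is positive semidefinite.

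We also use the following classical facts. Marginals preserve log-supermodularity \cite{KR} and log-concavity \cite{Prekopa}. Under a log-supermodular density, coordinates are positively correlated, and the conditional mean of one coordinate given another is nondecreasing \cite{KR}. Log-concavity passes to weak limits. A log-concave variable with $\pr(|X|\geq r)\leq1/4$ satisfies $\pr(|X|\geq ur)\leq Ce^{-cu}$ for $u\geq0$, with universal constants \cite{Borell}. In particular, its central fourth moment is at most a universal multiple of its squared variance.

\begin{lemma}\label{lem:six}
There is a universal constant $c_*\in(0,1]$ with the following property. Let $h$ be an L-concave vector indexed by $\{0,1,2\}\times\{0,1\}$, and put $D(x,y)=\Var(h_x-h_y)$. Suppose that $D$ equals $D_1$ on all pairs at Euclidean distance $1$, and $D_2$ on all pairs at distance $\sqrt2$. Then
$$
D\big((0,0),(2,0)\big)\leq(2-c_*)D_1.
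$$
\end{lemma}

\begin{proof}
For each $y$, the vector $(h_x-h_y)_{x\neq y}$ has a log-supermodular density. Hence
$$
G_y(x,z):=\Cov(h_x-h_y,h_z-h_y)=\tfrac12\big(D(x,y)+D(y,z)-D(x,z)\big)\geq0.
$$
So $D$ satisfies the triangle inequality. Normalize $D_1=1$. Then $D_2\leq2$, and passing through $(1,1)$ gives $D((0,0),(2,0))\leq2D_2$. Thus we may assume that $D_2>1/2$.

We need a transitivity property. Let $(X,U,X')$ have a log-supermodular and log-concave density, with variances at most $2$. We claim that for each $g>0$ there is $g'>0$, depending only on $g$, such that
\begin{equation}\label{eq:trans}
\Cov(X,U)\geq g\ \text{ and }\ \Cov(U,X')\geq g\quad\Longrightarrow\quad\Cov(X,X')\geq g'.
\end{equation}
The functions $\varphi(u)=\ex[X\mid U=u]$ and $\psi(u)=\ex[X'\mid U=u]$ are nondecreasing, and $X,X'$ are positively correlated given $U$. So, with $U'$ an independent copy of $U$,
\begin{equation}\label{eq:covlow}
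\Cov(X,X')\geq\tfrac12\ex\big[(\varphi(U)-\varphi(U'))(\psi(U)-\psi(U'))\big].
\end{equation}
Let $u_-$ and $u_+$ be the quantiles of $U$ of orders $p$ and $1-p$. Split according to whether both $U$ and $U'$ lie in $[u_-,u_+]$. H\"older's inequality and the fourth moment bound give
$$
2g\leq\ex\big[(\varphi(U)-\varphi(U'))(U-U')\big]\leq2\big(\varphi(u_+)-\varphi(u_-)\big)+Cp^{1/4},
$$
with $C$ universal. Choose $p<1/2$ so that $Cp^{1/4}\leq g$. Then $\varphi(u_+)-\varphi(u_-)\geq g/2$, and the same holds for $\psi$. Now \eqref{eq:covlow} proves \eqref{eq:trans} with $g'=p^2g^2/4$.

Take $y=(1,0)$ and consider the route
$$
(0,0),\ (0,1),\ (1,1),\ (2,1),\ (2,0).
$$
Each $h_x-h_y$ along it has variance at most $2$, and consecutive points satisfy $G_y=D_2/2>1/4$. Three applications of \eqref{eq:trans} bound $G_y((0,0),(2,0))$ below by a universal positive constant. Since $D((0,0),(2,0))=2-2G_y((0,0),(2,0))$, the proof is complete.
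\end{proof}

\section{Synchronization}\label{sec:sync}\label{Section5ref}

We now show that the death times $\sigma_x$ of distant boxes are close to each other. We have no direct access to their law, so we measure them with random probes, to which Lemma \ref{lem:four} applies.

Put $r_0=(K'+2)R$. Let $x_1,\dots,x_m$ be sites at mutual distances at least $r_0$, and let $L>0$. Take Poisson processes $\Pi_1,\dots,\Pi_m$ on $\mathbb{R}$ of rate $1/L$, independent of each other and of the Harris construction. Given $a\in\mathbb{R}^m$, we define \emph{sources} and \emph{sinks} as follows.
\begin{itemize}
\item The \emph{floor} $V\times(-\infty,0]$ is a source, and the \emph{ceiling} $V\times[t,\infty)$ is a sink.
\item For $s\in\Pi_i$, the set $\Lambda_{x_i}\times\{s\}$ is a source if $s<a_i$, and a sink if $s>a_i$.
\end{itemize}
Let $W(a)$ be the conditional probability, given the Harris construction, that no source is connected to a sink. It vanishes outside $\cE$.

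\begin{lemma}\label{lem:weight}
On $\cE$,
\begin{equation}\label{eq:upper}
W(a)\leq\prod_{i=1}^m\min\Big\{1,\ \sum_{k\leq k_{x_i}}e^{-|a_i-\sigma^k_{x_i}|/L}\Big\}.
\end{equation}
If moreover all the $x_i$ are regular, then
\begin{equation}\label{eq:lower}
W(a)\geq e^{-m\ell/L}\prod_{i=1}^me^{-|a_i-\sigma_{x_i}|/L}.
\end{equation}
\end{lemma}

\begin{proof}
Let $s<a_i<s'$ be the points of $\Pi_i$ next to $a_i$. Suppose that $[s,s']$ contains no $\sigma^k_{x_i}$ with $k\leq k_{x_i}$. If it lies before all of them, the floor is connected to the sink at $s'$. If it lies after all of them, the source at $s$ is connected to the ceiling. If it lies between two of them, that source is connected to that sink. So, for there to be no connection, $\Pi_i$ must have no point between $a_i$ and some $\sigma^k_{x_i}$. This proves \eqref{eq:upper}.

For \eqref{eq:lower}, suppose that each $\Pi_i$ avoids both $\cB_{x_i}$ and the interval between $a_i$ and $\sigma_{x_i}$. The probability of this is at least the right side of \eqref{eq:lower}. The sources of probe $i$ then lie before $\sigma_{x_i}$, and its sinks lie after $\sigma_{x_i}$. By $\cE$ and Lemma \ref{lem:regular}(i), the floor is connected to no sink.

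Consider a path from a source $\Lambda_{x_i}\times\{s\}$ with $s>0$. It meets no sink during $[s,s+R]$. Indeed, the ceiling and the sinks of probe $i$ come later, and the other probes lie outside $B(x_i,K'R)$. If it lasts until time $s+R$, then by Lemma \ref{lem:regular}(iii) its position at that time is reached from the floor. So it meets no sink afterwards either.
\end{proof}

\begin{lemma}\label{lem:Lconcave}
The function
$$
\phi(a)=\int_{\mathbb{R}}\ex_\mu W(a_1+s,\dots,a_m+s)\,ds
$$
is L-concave.
\end{lemma}

\begin{proof}
Let $\mathcal{Z}(a_0,a)$ be the probability that no source is connected to a sink when the floor and the ceiling are both shifted by $a_0$. By stationarity in time,
$$
\mathcal{Z}(a_0,a)=\pr(\cE)\,\ex_\mu W(a_1-a_0,\dots,a_m-a_0).
$$
This function is positive, continuous and invariant under common shifts.

To see that it is log-supermodular, take two vectors with dyadic coordinates. Use the discretization of Section \ref{sec:convex} on a time interval containing all their coordinates and both ceiling times. Points of the $\Pi_i$ outside this interval are irrelevant. For each $i$ and each step $[s,s+\Delta]$, add a new vertex with a single outgoing bond, open with probability $1-e^{-\Delta/L}$. This bond leads to a second new vertex, which is joined to all of $\Lambda_{x_i}\times\{s\}$ by bonds that are always open. Declare the first new vertex a source when $s+\Delta\leq a_i$. Add sinks in the same way, with reversed and independent bonds, when $s\geq a_i$.

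The coordinatewise maximum of the two vectors corresponds to the union of the sources and the intersection of the sinks. Their minimum corresponds to the opposite. So \eqref{eq:four} gives the required inequality in the limit $\Delta\to0$, and continuity extends it to all vectors.

Thus $\mathcal{Z}$ is L-concave, and therefore log-concave. Its integral over $a_0$ is $\pr(\cE)\phi(a)$, which is finite by \eqref{eq:upper}. This marginal is log-supermodular, log-concave, hence continuous, and invariant under common shifts.
\end{proof}

Below, $\zeta=(\zeta_1,\dots,\zeta_m)$ has independent coordinates with density $\frac12e^{-|u|}$, and is independent of everything else.

\begin{proposition}\label{prop:limit}
Fix $m\geq2$. Along a sequence of values of $N$, let $x_1,\dots,x_m$ be at mutual distances at least $r_0$, let $b=b_N$ satisfy $b/\ell\to\infty$, and put
$$
Y_i=(\sigma_{x_i}-\sigma_{x_m})/b.
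$$
Suppose that $\liminf\mu(|Y|\leq u_0)>0$ for some $u_0$. Then, along a subsequence, the following hold.
\begin{itemize}
\item[(i)] There are $c,C$ such that $\mu(|Y|>u,\text{ all }x_i\text{ are regular})\leq Ce^{-cu}$ for all $u\geq0$.
\item[(ii)] The law of $Y$ under $\mu$ converges to that of a vector $Y^\infty$, and $Y^\infty+\omega\zeta$ is L-concave for every $\omega>0$.
\end{itemize}
\end{proposition}

\begin{proof}
Pass to a subsequence along which the law of $(Y_i)_{i<m}$ converges vaguely to a measure $\pi$. By hypothesis, $\pi\neq0$. Fix $\omega>0$, take $L=\omega b$, and define
$$
f_N(u)=b^{m-1}(2L)^{-m}\phi(bu,0),\qquad u\in\mathbb{R}^{m-1}.
$$
Let $g_N$ be the density of $(Y_i+\omega(\zeta_i-\zeta_m))_{i<m}$ under $\mu$. Let $g_N^*$ be the part of this density that comes from the event that all the $x_i$ are regular.

On that event, we use both bounds of Lemma \ref{lem:weight}. If $x_i$ is not regular, we keep only the $i$-th factor in \eqref{eq:upper}, whose integral is at most $2Lk_{x_i}$. With \eqref{eq:irregular}, this gives, for all $u$,
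\begin{equation}\label{eq:sandwich}
e^{-m\ell/L}g_N^*(u)\leq f_N(u)\leq g_N^*(u)+m(2\omega)^{1-m}R^{-1/12}.
\end{equation}
Also $g_N-g_N^*\to0$ uniformly, by \eqref{eq:irregular}.

The density of $(\omega(\zeta_i-\zeta_m))_{i<m}$ is positive and continuous, and it vanishes at infinity. Let $g$ be its convolution with $\pi$, which has the same three properties. Then $g_N\to g$ pointwise, and so $f_N\to g$ pointwise. By Lemma \ref{lem:Lconcave}, the function $a\mapsto g((a_i-a_m)_{i<m})$ is L-concave.

It remains to exclude a loss of mass. The concave functions $\log f_N$ converge locally uniformly. Choose $u_1$ such that $g\leq g(0)/4$ on $\{|u|=u_1\}$. For large $N$ we have $f_N\leq f_N(0)/2$ on that set, so log-concavity gives $f_N(u)\leq Ce^{-c|u|}$ on all of $\mathbb{R}^{m-1}$. By \eqref{eq:sandwich}, $g_N^*$ satisfies a bound of the same form. Since the noise is independent of $Y$ and is bounded by $1$ with positive probability, (i) follows. Together with \eqref{eq:irregular}, (i) shows that $\pi$ is a probability measure. This proves (ii).
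\end{proof}

With $c_*$ as in Lemma \ref{lem:six}, define universal constants $\kappa\in(1,\sqrt2)$ and $\alpha_0\in(0,1/2)$ by
$$
\kappa^2=2-c_*/2,\qquad 2^{\alpha_0}=\kappa.
$$

\begin{proposition}\label{prop:sync}
Let $w=N^{\alpha_0}R^{d+4}$. For all $x\in V$,
$$
\mu\big(|\sigma_x-\sigma_0|>w\big)\leq R^{-1/13}.
$$
\end{proposition}

\begin{proof}
Two sites at distance at most $r_0$ are joined by a bounded number of steps of length at most $2R$. So Lemma \ref{lem:regular} gives
\begin{equation}\label{eq:base}
\mu\big(|\sigma_x-\sigma_y|>C\ell\big)\leq CR^{-1/12}\qquad\text{if }|x-y|\leq r_0.
\end{equation}
Fix a universal constant $A\geq10$ such that, for every real log-concave variable $X$,
\begin{equation}\label{eq:trunc}
\ex\min(X^2,A^2)\leq1\quad\Longrightarrow\quad\ex X^2\leq1+c_*/4.
\end{equation}
This is possible because the hypothesis implies $\pr(|X|\geq2)\leq1/4$, and hence a universal exponential tail.

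Put $r_j=2^jr_0$, $b_j=\kappa^jR\ell$ and $X_j=\sigma_{r_je_1}-\sigma_0$, where $e_1,\dots,e_d$ are the unit vectors. We claim that, for large $N$,
\begin{equation}\label{eq:induction}
\ex_\mu\min\big(X_j^2/b_j^2,A^2\big)\leq1\qquad\text{for all $j$ with }r_j\leq N/2.
\end{equation}
For $j=0$ this follows from \eqref{eq:base}. If the claim is false, then for infinitely many $N$ there is $j=j(N)$, with $r_j\leq N/4$, such that the inequality holds for $j$ and fails for $j+1$.

Consider the six sites $r_j(i_1e_1+i_2e_2)$ with $(i_1,i_2)\in\{0,1,2\}\times\{0,1\}$, and take $b=b_j$. Five pairs of adjacent points connect these sites. By symmetry and Markov's inequality, all five differences of death times are at most $Ab_j$ with probability at least $1-5/A^2$. So Proposition \ref{prop:limit} applies and yields a limit $Y^\infty$.

Each difference $Y^\infty_x-Y^\infty_y$ is log-concave, as we see by letting $\omega\to0$. It is symmetric, since an isometry of the torus exchanges the two sites. Its law is the same for all pairs at distance $1$, and the same for all pairs at distance $\sqrt2$. For pairs at distance $1$, its variance is at most $1+c_*/4$, by \eqref{eq:trunc}. Apply Lemma \ref{lem:six} to $Y^\infty+\omega\zeta$ and let $\omega\to0$. This gives
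$$
\ex\big(Y^\infty_{(2,0)}-Y^\infty_{(0,0)}\big)^2\leq(2-c_*)(1+c_*/4)<\kappa^2.
$$
Hence $\ex_\mu\min(X_{j+1}^2/b_{j+1}^2,A^2)$ converges, along the subsequence, to a limit smaller than $1$. This contradiction proves \eqref{eq:induction}.

Next, for large $N$ and all these $j$,
\begin{equation}\label{eq:tail}
\mu\big(|X_j|>b_j\log^2N\big)\leq3R^{-1/12}.
\end{equation}
Indeed, by \eqref{eq:induction}, Proposition \ref{prop:limit} with $m=2$ would apply to any sequence of counterexamples. Its part (i) and \eqref{eq:irregular} would then give a contradiction.

Every $x\in V$ is reached from $0$ by at most $d\log_2N$ steps $\pm r_je_i$ with $r_j\leq N/2$, and one step of length at most $r_0$. Since $b_j\leq N^{\alpha_0}R^{d+3}$ and $R$ is a power of $N$, the proposition follows from \eqref{eq:base}, \eqref{eq:tail} and a union bound.
\end{proof}

\section{Proof of Theorems \ref{thm:density} and \ref{thm:total}}\label{sec:proof}

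We fix
$$
\alpha=\frac{\alpha_0+1/2}{2},\qquad\delta=\frac{\alpha-\alpha_0}{d+5},\qquad\beta=1-\frac{\delta}{31d},
$$
so that $4w\leq N^\alpha$. Two more lemmas are needed. The first will remove the conditioning, and the second deals with the last survivors.

Both use the following observation. Let $\rho=\lfloor R^{1/(30d(d+3))}\rfloor$ and $s_i=i(K+1)\rho$. Given $A\subset V$, put
$$
U_i=\{x:\xi^A_{s_i}\cap B(x,\rho)\neq\emptyset\}.
$$
Suppose that $i\geq1$, that $x\in U_i$ and that $(x,s_i)$ is $\rho$-good. By (b), $\xi^A_{s_{i+1}}$ contains each site of $B(x,\rho)$ at which a path defined on $[s_{i+1}-\rho,s_{i+1}]$ ends. By (c), these sites form a positive fraction of the ball. Therefore
\begin{equation}\label{eq:spread}
x\text{ and all its neighbors belong to }U_{i+1}.
\end{equation}

\begin{lemma}\label{lem:regen}
We have $\pr(\exists A:\emptyset\neq\xi^A_{t/4}\neq\xi_{t/4})\leq\exp(-N^{d+1}/10)$.
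\end{lemma}

\begin{proof}
By Lemma \ref{lem:bad}, with probability at least $1/2$ all points $(x,s_i)$ with $1\leq i\leq dN+1$ are $\rho$-good. On this event, if $\xi^A$ is alive at time $s_1$, then $U_{dN+1}=V$ by \eqref{eq:spread}. The observation above then shows that $\xi^A=\xi$ at time $s_{dN+2}\leq N^2$. We repeat this on $\lfloor t/(4N^2)\rfloor$ disjoint time intervals.
\end{proof}

\begin{lemma}\label{lem:clean}
Let $k_0=2nR^{-1/14}$, and let $S$ be the first time at which $|\xi_s|\leq k_0$. Outside an event of probability $o(t/\ex\tau)$, the event $\cE$ implies that
$$
|\xi_s|<\epsilon n\ \text{ for all }s\geq S,\qquad\text{and}\qquad\tau\leq S+NR^{-1/(30d)}.
$$
\end{lemma}

\begin{proof}
Let $S_k$ be the first time at which $|\xi_s|\leq k$. Consider the $O(\log N)$ values $k=k_02^{-j}\geq1$, and put
$$
M=C_0k+2\log N,\qquad u_k=\rho^{d+3}k^{1/d}.
$$
By \eqref{eq:kill} and \eqref{eq:long},
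\begin{equation}\label{eq:reach}
\pr(S_k\leq t)\leq e^{C_0k}\,\pr(\tau\leq t+1)\leq e^{C_0k}(t+1)/\ex\tau.
\end{equation}
Start the process from a set $A$ with $|A|\leq k$. We claim that each of the following events has probability at most $e^{-M}$:
\begin{itemize}
\item[(1)] the size reaches $M/c_1$, and the process dies by time $t$;
\item[(2)] the size stays in $(k/2,M/c_1)$ throughout $[0,u_k]$.
\end{itemize}
For (1), this is Corollary \ref{cor:sets} and the strong Markov property.

On (2), for $1\leq i\leq u_k/((K+1)\rho)$, we have
$$
k/2<|U_i|\leq(3\rho)^dM/c_1\leq n/2.
$$
By the isoperimetric inequality on the torus, $U_i$ has at least $ck^{1-1/d}$ outer neighbors. Let $\nu_i$ be the number of $\rho$-bad points at time $s_i$. Then \eqref{eq:spread} gives
$$
|U_{i+1}|\geq|U_i|+ck^{1-1/d}-(2d+1)\nu_i.
$$
Summing over $i$, we obtain $\sum_i\nu_i\geq c\rho^{d+2}k-C\rho^dM$. Since $M\leq Ck\log N$, this exceeds $C_1\rho^{d+1}M$. The claim now follows from \eqref{eq:count}.

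By \eqref{eq:reach} and the strong Markov property, the probability that, for some $k$, we have $S_k\leq t$ and then (1) or (2) occurs is $O(N^{-2}\log N)\,t/\ex\tau$. Suppose that this does not happen and that $\cE$ occurs. The failure of (1) for $k=k_0$ shows that the size is $o(n)$ after time $S$. The failure of both (1) and (2) gives $S_{k/2}\leq S_k+u_k$ for every $k$. Since $S_k=\tau$ when $k<1$,
$$
\tau-S\leq\sum_ku_k\leq C\rho^{d+3}k_0^{1/d}\leq NR^{-1/(30d)}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:density} and \ref{thm:total}]
Let
$$
\mathcal{F}=\{\tau(\epsilon)-\tau(\theta-\epsilon)>N^\alpha\}\cup\{\tau-\tau(\theta-\epsilon)>N^\beta\}.
$$
We first show that
\begin{equation}\label{eq:conditioned}
\pr(\mathcal{F}\cap\cE)=o(t/\ex\tau).
\end{equation}
Let $\mathcal{T}$ be the set of regular sites $x$ with $|\sigma_x-\sigma_0|\leq w$. By \eqref{eq:irregular}, Proposition \ref{prop:sync} and Markov's inequality, $|V\setminus\mathcal{T}|\leq nR^{-1/14}$ with $\mu$-probability tending to one. Assume that this holds, and set $\xi_s=V$ for $s<0$.

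By Lemma \ref{lem:regular}(i), the average of $|\xi_s|$ over $[\sigma_0+w,\sigma_0+2w]$ is at most $nR^{-1/14}+n\ell/w\leq k_0$. Next, $|\xi_s|=v^{-1}\sum_x|\xi_s\cap\Lambda_x|$. So, by Lemma \ref{lem:regular}(ii), the average of $|\xi_s|$ over $[\sigma_0-2w,\sigma_0-w]$ is at least
$$
(\theta-\epsilon/2)(1-R^{-1/14})(1-\ell/w)\,n\geq(\theta-\epsilon)n.
$$
It follows that
$$
\tau(\theta-\epsilon)\geq\sigma_0-2w\qquad\text{and}\qquad S\leq\sigma_0+2w.
$$
When the conclusion of Lemma \ref{lem:clean} also holds, $\tau(\epsilon)\leq S$. Hence
$$
\tau(\epsilon)-\tau(\theta-\epsilon)\leq4w\leq N^\alpha,\qquad\tau-\tau(\theta-\epsilon)\leq4w+NR^{-1/(30d)}\leq N^\beta.
$$
Since $\pr(\cE)\leq t/\ex\tau$, this proves \eqref{eq:conditioned}.

It remains to remove the conditioning. By \eqref{eq:E}, $\pr(\tau\leq t/2)\to0$. Suppose that $(j+1)t/2<\tau\leq(j+2)t/2$ for some $j\geq0$. Let $\xi'$ be the process restarted from $V$ at time $jt/2$, with the same marks. Outside the event of Lemma \ref{lem:regen} shifted by $jt/2$, the processes $\xi$ and $\xi'$ agree from time $jt/2+t/4$ on. In particular, $\xi'$ dies within time $t$ of its start, at the same moment as $\xi$.

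If the event $\mathcal{F}$ does not occur for $\xi'$, then the last times at which $\xi'$ has density at least $\theta-\epsilon$ and at least $\epsilon$ are both later than $jt/2+t/4$. They therefore coincide with those of $\xi$, and $\mathcal{F}$ does not occur for $\xi$ either.

The shifted events are independent of $\{\tau>jt/2\}$. Consequently,
\begin{align*}
\pr(\mathcal{F})&\leq o(1)+\sum_{j\geq0}\pr(\tau>jt/2)\Big(\pr(\mathcal{F}\cap\cE)+e^{-N^{d+1}/10}\Big)\\
&\leq o(1)+\Big(1+\frac{2\,\ex\tau}{t}\Big)\Big(o(t/\ex\tau)+e^{-N^{d+1}/10}\Big).
\end{align*}
Since $t\leq\ex\tau\leq e^{C_0n}$, the right side tends to zero. This proves both theorems.
\end{proof}

We close by indicating what remains open.

\begin{remark}\label{rem:open}
The exponents $\alpha$ and $\beta$ are not optimized, and we prove no matching lower bounds. By analogy with convex gradient models, we expect the death times to fluctuate like a Gaussian free field. The window in Theorem \ref{thm:density} would then be of order $\sqrt{\log N}$ for $d=2$ and of order one for $d\geq3$, and the duration in Theorem \ref{thm:total} would be at most of order $\log N$. We do not prove this. We have also used the symmetries of the torus. Boxes with free boundary, and the first transition of the process with priorities of \cite{PM}, would need further arguments.
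\end{remark}

\end{document}
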